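\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{axiom}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\SC}{\mathscr C}
\newcommand{\e}{\varepsilon}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\wick}{\llbracket Y^2\rrbracket}

\begin{document}
\title{\bf A short proof of weak universality of the dynamical $\Phi^4_3$ model on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We give a short proof of the theorem of R.~Zhu and X.~Zhu that weakly nonlinear stochastic reaction-diffusion equations on $\R^3$ converge, globally in time, to the dynamical $\Phi^4_3$ model. The maximum principle shows that the equation is in effect cubic, the Gaussian Poincar\'e inequality controls the stochastic terms, and a change of variables leaves an equation that we treat by induction on scales. Only four derivatives of the nonlinearity are needed. We also correct one constant in the original statement.

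\medskip
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60H17, 82C28}

\noindent{\footnotesize{\bf Keywords}: $\Phi^4_3$ model, weak universality, maximum principle, Poincar\'e inequality, paraproducts}

\section{Introduction}

The Euclidean $\Phi^4_3$ field is the random distribution on $\R^3$ whose law is formally proportional to
\[
\exp\Big(-\int_{\R^3}\big(|\nabla\phi|^2+\mu\phi^2+\tfrac12\phi^4\big)dx\Big)\,d\phi .
\]
Following Parisi and Wu [PW81], one studies it through the dynamics
$(\partial_t-\Delta+\mu)\Phi=-\Phi^3+\xi$,
where $\xi$ is space-time white noise. This equation needs renormalisation. It was solved locally in time in [Hai14, CC18], globally on the torus in [MW17], and on $\R^3$ in [GH19]; see also [MoW20, JP23, DHYZ25].

Weak universality means that the same equation describes the large scales of many microscopic models. After the work [HQ18] on the KPZ equation, this was proved on the torus in [HX18] for polynomial nonlinearities and in [FG19] for general ones. Zhu and Zhu [ZZ23] treated the whole space. They import the stochastic estimates from [FG19] and the uniqueness argument from [GH19], and they estimate a large paracontrolled system term by term in five weighted norms. Here we prove their theorem by a shorter route, which includes the stochastic estimates and needs no separate uniqueness theorem. We use only the Gaussian Poincar\'e inequality, basic Littlewood--Paley theory and classical estimates for the heat equation.

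We now describe the framework. Fix $\mu>0$ and put $\HH=\partial_t-\Delta$, $\LL=\HH+\mu$. Let $\Sigma$ be a smooth, compactly supported covariance function on $\R^4$, normalised by $\int\Sigma=1$. Let $\eta_\e$ be the centred Gaussian field with covariance $\e^{-5}\Sigma(t/\e^2,x/\e)$. We realise it as $\eta_\e=m_\e\xi$, where $m_\e$ is the Fourier multiplier $\hat\Sigma(\e^2\omega,\e p)^{1/2}$. Let $Y_\e=\LL^{-1}\eta_\e$ be the stationary solution of the linear equation. The rescaled model is
\begin{equation}\label{main}
\LL u_\e=-\e^{-3/2}F_\e(\e^{1/2}u_\e)+\eta_\e,\qquad u_\e(0)=u_{0,\e}+\iota Y_\e(0),
\end{equation}
with $\iota\in\{0,1\}$ fixed. The case $\iota=0$ is stated in [ZZ23], and $\iota=1$ is the type of initial condition used in [GH19].

We usually omit the index $\e$. Set $y=\e^{1/2}Y$, $\wick=Y^2-\E Y^2$ and
\begin{gather*}
\bar F(s)=\E F(y+s),\qquad f_n=\bar F^{(n)}(0)/n!,\\
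\tilde F(s)=F(s)-f_0-f_1s-f_2(s^2-\E y^2),\qquad T_k=\e^{(k-3)/2}\tilde F^{(k)}(y)/k!.
\end{gather*}
Thus the $f_n$ are the Hermite coefficients of $F$. For jointly stationary fields write $[U,V]=\E[U\,\LL^{-1}V]$, and define
\begin{equation}\label{lambda}
\begin{aligned}
\lambda_{3,\e}&=f_3, &\lambda_{1,\e}&=\e^{-1}f_1-[T_1,T_1]-2[T_2,T_0],\\
\lambda_{2,\e}&=\e^{-1/2}f_2,\quad &\lambda_{0,\e}&=\e^{-3/2}f_0-[T_1,T_0]-\lambda_{2,\e}[T_1,\wick].
\end{aligned}
\end{equation}

\begin{axiom}\label{A}
There are $c,C,\theta>0$ such that, for all small $\e$:
\begin{itemize}
\item[(i)] $F_\e\in C^4(\R)$, $|F_\e^{(k)}(s)|\le Ce^{C|s|}$ for $k\le4$, and $F_\e'(s)\ge cs^2-C$;
\item[(ii)] $(\bar F_\e(s)-f_0-f_1s-f_2s^2)/s^3\ge c$ for $s\neq0$;
\item[(iii)] $(\lambda_{0,\e},\dots,\lambda_{3,\e})$ converges to some $\lambda\in\R^4$;
\item[(iv)] $u_{0,\e}$ is continuous and converges in probability in $L^\infty(\w x^{-\theta})$ to some $u_0$.
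\end{itemize}
\end{axiom}

Then \eqref{main} has a unique classical solution (Appendix B). The basic example, for any $\lambda$ with $\lambda_3>0$, is the renormalised cubic equation
\begin{equation}\label{cubic}
\LL u=-\lambda_3(u^3-3\E Y^2\,u)-\lambda_2(u^2-\E Y^2)-(\lambda_1+9\lambda_3^2L_\e)u-\lambda_0-3\lambda_2\lambda_3L_\e+\eta_\e,
\end{equation}
where $L_\e=[\wick,\wick]$. Its limit is the dynamical $\Phi^4_3$ model with parameter $\lambda$. The existence of this limit is part of what we prove.

\begin{theorem}\label{thm}
Let Assumption \ref{A} hold. For all $T>0$, $\kappa>1/2$ and $\theta'>2\theta$, the solutions $u_\e$ converge in probability in $C_T\CC^{-\kappa}(\w x^{-\theta'})$. The limit $u(\lambda)$ depends neither on $\Sigma$ nor on $(F_\e)$ except through $\lambda$. It is also the limit of \eqref{cubic}, whether or not the noise there is periodised with a period tending to infinity.
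\end{theorem}

\begin{corollary}[{[ZZ23, Theorem 1.1]}]\label{cor}
Suppose [ZZ23, Assumption 1], recalled in Appendix A, with $\lambda_{0,\e}$ given by \eqref{lambda}. Let $\rho$ be the polynomial weight and $\gamma_1>0$ the parameter in that assumption. Then $u_\e\to u(\lambda)$ in $C_T\CC^{-\kappa}(\rho^{3/2+\gamma_1})$ for all $T>0$ and $\kappa>1/2$. The convergence holds in law, and in probability when the noises are coupled as above and the initial data converge in probability.
\end{corollary}

\begin{remark}\label{rem}
i) The constants $\lambda_{1,\e},\lambda_{2,\e},\lambda_{3,\e}$ are those of [FG19, ZZ23]. In the arXiv versions of these papers $\lambda_{0,\e}$ has the further term $-\frac13\lambda_{2,\e}[T_2,T_0]$. This term has to be removed. Appendix A shows that the printed statement is true exactly when it tends to zero, and that it need not do so. Corollary \ref{cor} therefore contains every case in which the printed statement holds.

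ii) In [GH19], where $\lambda=(0,0,0,1)$, the solution is constructed from the cubic equation with periodised noise, and the logarithmic counterterm depends on time. Since \eqref{main} is autonomous, the comparison has to be made with the constant counterterm $L_\e$, as in [FG19].
\end{remark}

The main new step is Lemma \ref{small}. Before any analysis of singular products, it shows that $\e^{1/2}(u_\e-Y_\e)$ is polynomially small after a very short time. All terms of degree higher than three then amount to a small perturbation of the cubic coefficient.

The other steps adapt known ideas. The expansion around $Y_\e$ is that of [FG19]. Stochastic estimates by the Poincar\'e inequality were introduced in [LOTT24]; see [HS24], [BM26] for a paracontrolled version, and [KWX24, GT26] for applications to weak universality. Our change of variables is a variant of the one in [JP23], built from the ansatz of [GIP15] with one frequency cutoff in the spirit of [GH19]. Local bounds by mollification and barriers come from [MoW20], and the use of scaling for large fields is close to [CG25]. The heat flow of the initial condition is subtracted as in [DHYZ25], and exponential weights give stability as in [HL18].

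Section 2 collects the analytic tools. Section 3 treats the stochastic terms and constructs the change of variables. Section 4 contains the uniform estimates and the proof of Theorem \ref{thm}.

\section{Preliminaries}

Write $z=(t,x)$, $|z|=|t|^{1/2}+|x|$, $\w z=(1+|z|^2)^{1/2}$ and $r\cdot z=(r^2t,rx)$. Let $(\Delta_j)_{j\ge-1}$ be Littlewood--Paley blocks on $\R^4$ for these dilations, whose homogeneous dimension is $5$. Put
\[
\|f\|_{B^\alpha_p(\rho)}=\sup_j2^{j\alpha}\|\rho\Delta_jf\|_{L^p},\qquad \CC^\alpha(\rho)=B^\alpha_\infty(\rho).
\]
For $\alpha\in(0,2)\setminus\{1\}$ the latter is the parabolic H\"older space [Tri06, Chapters 5 and 6]. The same notation is used on $\R^3$ with the usual blocks, and $C_T\CC^\alpha(\rho)=C([0,T];\CC^\alpha(\R^3,\rho))$. To avoid tracking small losses we use the Fr\'echet spaces
\[
\SC^\alpha_p=\bigcap_{\sigma>0}B_p^{\alpha-\sigma}(\w z^{-\sigma}),\qquad \SC^\alpha=\SC^\alpha_\infty .
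\]

Let $Q_r(z)=(t-r^2,t)\times B_r(x)$, $0<r\le1$. We denote by
\[
\|f\|^+_{z,r},\qquad \|f\|^0_{z,r},\qquad \|f\|^-_{z,r}
\]
the norms of $f(z+r\cdot{})$ in the restrictions to $Q_1(0)$ of $\CC^{4/3}$, $\CC^{-1/4}$ and $\CC^{-2/3}$, respectively. The usual product estimates give, on each cylinder,
\begin{equation}\label{prod}
\|fg\|^\pm\lesssim\|f\|^+\|g\|^\pm,\qquad r\|b\cdot\nabla f\|^-\lesssim\|b\|^0\|f\|^+,\qquad \|f^3\|^+\lesssim\|f\|_\infty^2\|f\|^+ .
\end{equation}
By dilation, for $0<s\le2/3$,
\begin{equation}\label{scale}
\|f\|^-_{z,r}\lesssim r^{-s}\w z^\sigma\|f\|_{\CC^{-s}(\w\cdot^{-\sigma})},
\end{equation}
and likewise for $\|f\|^0_{z,r}$ if $s\le1/4$. The H\"older description of $\|\cdot\|^+$ gives a covering property: $\|f\|^+_{z,r}\lesssim A$ if each $z'\in\overline{Q_r(z)}$ has a radius $r'\ge r/2$ with $\|f\|^+_{z',r'}\le A$. We also use the classical interior estimate
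\begin{equation}\label{int}
\|f\|^+_{z,r}\lesssim\sup_{Q_{3r/2}(z)}\big(|f|+r^2|\HH f|\big).
\end{equation}
Throughout, $\delta=1/100$.

\begin{lemma}\label{duh}
Let $0<t_1-t_0\le1$ and $r(t)=\frac12\sqrt{t-t_0}$. Suppose that $r(t)^2\|f\|^-_{z,r(t)}\le A\,r(t)^\delta$ for all $z\in(t_0,t_1]\times\R^3$. Then $\HH q=f$ has a solution on this strip with $\|q\|^+_{z,r(t)}\lesssim A\,r(t)^\delta$. Every solution $d$ that is bounded and continuous on the closed strip satisfies
\[
\|d\|^+_{z,r(t)}\lesssim\|d(t_0)\|_\infty+A\,r(t)^\delta .
\]
\end{lemma}

\begin{proof}
Take $t_0=0$ and use a smooth dyadic partition of unity in time to write $f=\sum_jf^j$, with $f^j$ supported in a slab $t\simeq4^{-j}$. After dilation by $2^{-j}$, this slab is covered by cylinders of radius comparable to one. Patching the extensions from these cylinders, we see that $4^{-j}f^j(2^{-j}\cdot{})$ extends past the final time with norm $\lesssim A2^{-j\delta}$ in $\CC^{-2/3}$.

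Let $q^j$ be the Duhamel integral of $f^j$. It vanishes before the slab. The Schauder estimate gives $\|q^j\|^+_{z,r(t)}\lesssim A2^{-j\delta}$ for $t\simeq4^{-j}$. Afterwards $q^j$ is caloric, so the same bound follows from the maximum principle and \eqref{int}. Summing over $4^{-j}\lesssim t$ gives $q$. Finally, $d-q$ is bounded and caloric with initial value $d(t_0)$.
\end{proof}

\subsection{Maximum principle}

\begin{lemma}\label{max}
Let $\psi$ be continuous on $[t_0,t_1]\times\overline{B_{2\varrho}}$ and of class $C^{1,2}$ for $t>t_0$. Suppose that $\HH\psi\le-c\psi^3$ wherever $\psi>\Lambda$, with $\Lambda\ge0$. Then on $B_\varrho$
\[
\psi(t)\le\Lambda+\min\Big\{\sup_{B_{2\varrho}}|\psi(t_0)|,\ (2c(t-t_0))^{-1/2}\Big\}+\frac3{\varrho\sqrt c}.
\]
\end{lemma}

\begin{proof}
Nonnegative constants, $(2c(t-t_0))^{-1/2}$ and $2\varrho\sqrt{14/c}\,(4\varrho^2-|x|^2)^{-1}$ all satisfy $\HH\Psi\ge-c\Psi^3$, and so do their sums. Let $\Psi$ be the sum of $\Lambda$, either term of the minimum, and the last function. Then $\psi\le\Psi$ on the parabolic boundary. At a positive maximum of $\psi-\Psi$ we would have $0\le\HH(\psi-\Psi)\le-c(\psi^3-\Psi^3)<0$.
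\end{proof}

\subsection{Paracontrolled calculus}

Let $fg=f\prec g+f\circ g+f\succ g$ be Bony's decomposition in space-time, with $f\prec g=\sum_iS_{i-1}f\,\Delta_ig$ and $S_{i-1}=\sum_{j\le i-2}\Delta_j$.

\begin{lemma}\label{para}
Let $f\in\SC^\alpha_p$, $g\in\SC^\beta$ and $k\in\SC^\gamma$. The following hold, with continuous linear or multilinear dependence.
\begin{itemize}
\item[(i)] $f\in\SC_q^{\alpha-5/p+5/q}$ for $q\ge p$, and $\LL^{-1}f\in\SC_p^{\alpha+2}$.
\item[(ii)] $f\prec g\in\SC_p^{\beta+(\alpha\wedge0)}$ and $f\succ g\in\SC_p^{\alpha+(\beta\wedge0)}$. If $\alpha+\beta>0$, then $f\circ g\in\SC_p^{\alpha+\beta}$.
\item[(iii)] Let $0<\alpha<1$ and $n\in\{-1,0,1\}$. Then $\LL^n(f\prec g)-f\prec\LL^ng\in\SC_p^{\alpha+\beta-2n}$. If $\alpha+\beta+\gamma>2n$, then
$\LL^n(f\prec g)\circ k-f\,(\LL^ng\circ k)\in\SC^0_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the Bernstein, Schauder and Bony estimates [BCD11, Chapter 2]. Their proofs use only spectral supports and convolution with rescaled Schwartz kernels, so they apply to parabolic dilations and polynomial weights.

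For (iii), let $k_j$ be the kernel of $\Delta_j\LL^n$. For a fixed $N$,
\[
\big(\Delta_j\LL^n(f\prec g)-f\Delta_j\LL^ng\big)(z)=\sum_{|i-j|\le N}\int k_j(z')\big(S_{i-1}f(z-z')-f(z)\big)\Delta_ig(z-z')\,dz'.
\]
The kernel $k_j$ has mass $O(4^{nj})$ and decays rapidly at scale $2^{-j}$. The bracket under the integral is $O(2^{-j\alpha}+|z'|^\alpha)$ in $L^p$. So the left side is $O(2^{-j(\alpha+\beta-2n)})$ in $L^p$, up to arbitrarily small losses in exponent and weight. Comparing with the same estimate for $n=0$ and $\LL^ng$ gives the first claim. Multiplying by $\Delta_ik$ and summing over $|i-j|\le1$ gives the second.
\end{proof}

\section{Paracontrolled structure}

Put $v=u-Y$, $\zeta=\e^{1/2}v$ and $A_k=\e^{(k-3)/2}F^{(k)}(y)/k!$. Taylor's formula gives
\begin{equation}\label{veq}
\LL v=-A_0-A_1v-A_2v^2-(A_3+E)v^3,\qquad E=\frac\zeta6\int_0^1(1-s)^3F^{(4)}(y+s\zeta)\,ds .
\end{equation}
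Define
\begin{gather*}
W_0=A_0-\e^{-3/2}f_0-\e^{-1}f_1Y,\qquad W_1=A_1-\e^{-1}f_1,\qquad h_i=\LL^{-1}W_i,\\
c_0=[W_1,W_0],\qquad c_1=[W_1,W_1],\qquad c_2=[A_2,W_0],\\
\Xi_0=W_1\circ h_0-c_0-(c_1+2c_2)Y,\qquad \Xi_1=W_1\circ h_1-c_1,\qquad \Xi_2=A_2\circ h_0-c_2 .
\end{gather*}
The fields $W_i$ and $\Xi_i$ are stationary and centred. For the $\Xi_i$ this is because a paraproduct of jointly stationary fields has mean zero.

We first relate these constants to \eqref{lambda}. The covariance $C_\e$ of $Y$ satisfies $|C_\e(z)|\lesssim(|z|+\e)^{-1}$ and $C_\e(0)\simeq\e^{-1}$. Let $P\ge0$ be the kernel of $\LL^{-1}$. Then $[Y,Y]=\int PC_\e$ converges, while $\int PC_\e^2\lesssim|\log\e|$ and $\int P|C_\e|^3\lesssim\e^{-1}$. Since $T_k$ has no chaos of order below $3-k$, Mehler's formula yields
\begin{equation}\label{consts}
\begin{gathered}
|[T_1,T_1]|+|[T_1,\wick]|\lesssim|\log\e|,\qquad |[T_2,\wick]|\lesssim\e^{1/2}|\log\e|,\\
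|[T_2,T_0]|\lesssim1,\qquad |[T_1,T_0]|\lesssim\e^{-1/2}.
\end{gathered}
\end{equation}
Now $W_0=T_0+\lambda_{2,\e}\wick$, $W_1=T_1+2\lambda_{2,\e}Y$ and $A_2=T_2+\lambda_{2,\e}$. Orthogonality of the chaoses gives
\begin{equation}\label{match}
\e^{-3/2}f_0-c_0=\lambda_{0,\e},\qquad \e^{-1}f_1-c_1-2c_2=\lambda_{1,\e}-4\lambda_{2,\e}^2[Y,Y]+o(1).
\end{equation}
Both expressions converge. By \eqref{consts} we also have $|f_0|+|f_1|+|f_2|\lesssim\e^{1/2}$.

\subsection{The stochastic terms}

A dot denotes the Malliavin derivative in a direction $\dot\xi\in L^2(\R^4)$. For $p\ge2$ and $G$ in the Gaussian Sobolev space $\mathbb D^{1,p}$, the Poincar\'e inequality [Bog98, Section 5.5] states that
\begin{equation}\label{poinc}
\|G-\E G\|_{L^p(\Omega)}\lesssim_p\Big\|\sup_{\|\dot\xi\|_{L^2}\le1}|\dot G|\Big\|_{L^p(\Omega)} .
\end{equation}
For fixed $\e$, all random variables to which we apply it lie in $\mathbb D^{1,p}$, by Assumption \ref{A}(i). The multipliers $m_\e$ are bounded and tend to $1$ locally uniformly. Hence
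\begin{equation}\label{Ydot}
\dot Y=m_\e\LL^{-1}\dot\xi\quad\text{converges in }\SC^2_2,\text{ uniformly over }\|\dot\xi\|_{L^2}\le1 .
\end{equation}

\begin{lemma}\label{avg}
Let $k$ be a Schwartz function, $k_r=r^{-5}k(r^{-1}\cdot{})$, and $|G(s)|+|G'(s)|\le Ne^{C|s|}$. Then
\[
\big\|k_r*\big(G(y)-\E G(y)\big)(z)\big\|_{L^p(\Omega)}\lesssim N\min\{1,(\e/r)^{1/2}\}.
\]
\end{lemma}

\begin{proof}
The bound by $N$ is clear, as $y$ has bounded variance. The derivative is $\e^{1/2}k_r*(G'(y)\dot Y)$, and $\dot Y=P*(m_\e\dot\xi)$. By \eqref{poinc} and the Cauchy--Schwarz and Minkowski inequalities, the left side is $\lesssim N\e^{1/2}\||k_r|*P\|_{L^2}$. The last norm is $\lesssim r^{-1/2}$ by Plancherel's theorem.
\end{proof}

\begin{theorem}\label{stoch}
As $\e\to0$, each of the following fields converges in $\SC^\alpha$, with all moments:
\[
\begin{array}{c|c|c|c|c|c|c}
\text{field}&A_3&Y,\ A_2&W_1&W_0&\Xi_1,\ \Xi_2&\Xi_0\\\hline
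\alpha&0&-1/2&-1&-3/2&0&-1/2
\end{array}
\]
Moreover $\e^{-3\delta}(A_3-f_3)\to0$ in $\SC^{-7\delta/2}$, and $Y$ converges in $C_T\CC^{-1/2-\sigma}(\w x^{-\sigma})$ for every $\sigma>0$.
\end{theorem}

\begin{proof}
Let $U_\e$ be stationary. Suppose that, for all $p$ and $\sigma$, each $\Delta_jU_\e(z)$ converges in $L^p(\Omega)$ and $\|\Delta_jU_\e(0)\|_{L^p(\Omega)}\lesssim2^{-j(\alpha-\sigma)}$. For $p>5/\sigma$, dominated convergence gives
\[
\E\sum_j2^{jp(\alpha-2\sigma)}\|\w z^{-\sigma}\Delta_j(U_\e-U_{\e'})\|_{L^p}^p\to0 ,
\]
so $U_\e$ converges in $\SC^\alpha$ by Besov embedding. This proves both claims on $A_3$, because Lemma \ref{avg} bounds $\Delta_j(A_3-f_3)$ by $(\e2^j)^s$ for every $s\in[0,\frac12]$. Together with \eqref{poinc} it also gives the following rule:
\begin{quote}
if $\E U_\e$ converges and $\dot U_\e$ converges in $\SC^\alpha$, uniformly over $\|\dot\xi\|_{L^2}\le1$ and with all moments, then $U_\e$ converges in $\SC^\alpha$.
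\end{quote}
In the rest of the proof, ``$\in$'' means convergence in this sense. It is preserved by the maps of Lemma \ref{para}, by H\"older's inequality.

We have $\dot Y\in\SC_2^2\subset\SC^0_{10}\subset\SC^{-1/2}$, which settles $Y$. For $g\in\SC^\beta$ with $-2<\beta\le0$, Lemma \ref{para} gives
\begin{equation}\label{gY}
g\dot Y-\dot Y\prec g\in\SC_2^{2+\beta},\qquad\text{hence}\qquad g\dot Y\in\SC^\beta_{10}\subset\SC^{\beta-1/2}.
\end{equation}
Since
\[
\dot A_2=3A_3\dot Y,\qquad \dot W_1=2A_2\dot Y,\qquad \dot W_0=W_1\dot Y,
\]
the rule gives the claims on $A_2$, $W_1$ and $W_0$ in turn. It follows that $h_0\in\SC^{1/2}$, $h_1\in\SC^1$, $\dot h_0\in\SC^1_{10}$ and $\dot h_1\in\SC^{3/2}_{10}$. Therefore
\[
\dot\Xi_1=\dot W_1\circ h_1+W_1\circ\dot h_1,\qquad \dot\Xi_2=\dot A_2\circ h_0+A_2\circ\dot h_0
\]
belong to $\SC_{10}^{1/2}\subset\SC^0$, which settles $\Xi_1$ and $\Xi_2$.

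Finally,
\[
\dot\Xi_0=2(A_2\dot Y)\circ h_0+\LL^{-1}(W_1\dot Y)\circ W_1-(c_1+2c_2)\dot Y .
\]
By \eqref{gY}, replacing $A_2\dot Y$ and $W_1\dot Y$ by $\dot Y\prec A_2$ and $\dot Y\prec W_1$ causes an error in $\SC^2_2\subset\SC^{-1/2}$. For $5<p<10$ we have $\dot Y\in\SC_p^{5/p-1/2}$, with positive regularity. Lemma \ref{para}(iii) then shows that the resulting expression is $\dot Y(2\Xi_2+\Xi_1)$, up to an error in $\SC_p^0\subset\SC^{-5/p}$. Letting $p\uparrow10$ and using \eqref{gY} again, we get $\dot\Xi_0\in\SC^{-1/2}$.

The last claim is the usual Gaussian computation. By Plancherel's theorem, the $j$-th spatial block of $Y_\e(t)$ converges in $L^2(\Omega)$ and has variance $\lesssim2^j$. Its increments in time have variance $\lesssim2^j(4^j|t-s|)^\sigma$ for $0<\sigma<1$. Kolmogorov's criterion applies.
\end{proof}

Set $R_\e=\e^{-1/(4\theta)}$. Fix a smooth probability density $k$ supported in $-Q_1(0)$, so that $k_r*f(z)$ is an average of $f$ over $Q_r(z)$. With probability tending to one,
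\begin{align}
|y(z)|&\le\log^{2/3}(\w z/\e)&&\text{for all }z\in\R^4,\label{G1}\\
|k_{\e^{3/4}}*F(y+s)(z)-\bar F(s)|&\le\e^{1/9}&&\text{for }z\in[0,T]\times B_{2R_\e},\ |s|\le|\log\e|^{3/4}.\label{G2}
\end{align}
Indeed, the supremum of $|y|$ on a parabolic cube of size $\e$ has uniform Gaussian tails, and a union bound gives \eqref{G1}. For fixed $(z,s)$, Lemma \ref{avg} bounds every $L^p(\Omega)$ norm of the left side of \eqref{G2} by $\e^{1/8-o(1)}$. On the event \eqref{G1}, its Lipschitz constant in $(z,s)$ is polynomial in $1/\e$. So \eqref{G2} follows from a union bound over a grid of polynomial cardinality.

\medskip\noindent{\bf Convention.} From now on we argue pathwise. We fix a sequence $\e\to0$ and a realisation for which \eqref{G1}, \eqref{G2} and the convergences in Theorem \ref{stoch} and Assumption \ref{A}(iv) hold. Constants may depend on this choice, but not on $\e$. We write $\e^{-o(1)}$ for a quantity bounded by $C_\sigma\e^{-\sigma}$ for every $\sigma>0$, and similarly $R^{o(1)}$.

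\subsection{The change of variables}

\begin{proposition}\label{change}
There are functions $a$ and $\Gamma$, in $\SC^2$ for each fixed $\e$, such that $\frac12\le\Gamma\le\frac32$, $a$ converges in $\SC^{1/2}$, $\Gamma$ converges in $\SC^1$, and
\[
\mathcal R_0=\LL a+A_0+A_1a+A_2a^2,\qquad \mathcal R_1=\LL\Gamma+(A_1+2A_2a)\Gamma
\]
converge in $\SC^{-1/2}$.
\end{proposition}

\begin{proof}
We first make $h_1$ small by subtracting a smooth function. Let $\chi$ be smooth, compactly supported and equal to one near $0$. For $R\ge1$ and $0<\sigma<1/8$,
\[
\|\chi(R^{-1}\cdot{})\Delta_jh_1\|_{\CC^{3/4}}\le C_\sigma R^\sigma2^{-j/8}.
\]
Choose $N_j\uparrow\infty$ so slowly that, for $R=2^{jN_j}$ and large $j$, the left side is at most $2^{-j/16}$ for all $\e$. Put $\tilde h=\sum_{j\ge j_0}\chi(2^{-jN_j}\cdot{})\Delta_jh_1$. For $j\ge j_0$ the $j$-th term of $h_1-\tilde h$ is supported in $|z|\gtrsim2^{jN_j}$, so $h_1-\tilde h$ converges in $\SC^N$ for every $N$. If $j_0$ is large, then $\Theta\mapsto\Theta\prec\tilde h$ has norm at most $1/3$ on $L^\infty(\w z^{-\sigma})$ for all $\sigma\in[0,1]$ and all $\e$.

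For $g=-h_0$ and $g=1$, we can therefore solve
\[
\Theta=g-\Theta\prec\tilde h .
\]
Call the solutions $a$ and $\Gamma$, respectively. They converge in $L^\infty(\w z^{-\sigma})$, so $\Theta-g$ converges in $\SC^1$. Also $|\Gamma-1|\le1/2$. For fixed $\e$ we have $W_0,W_1\in\SC^0$ by \eqref{G1}, hence $a,\Gamma\in\SC^2$.

Write $\equiv$ when the difference of the two sides converges in $\SC^{-1/2}$. By Lemma \ref{para},
\begin{align*}
\LL\Theta&\equiv\LL g-\Theta\prec W_1,\\
W_1\Theta&\equiv\Theta\prec W_1+W_1\circ g-\Theta\,(\tilde h\circ W_1)\equiv\Theta\prec W_1+W_1\circ g-c_1\Theta .
\end{align*}
Adding these gives $(\LL+W_1+c_1)\Theta\equiv\LL g+W_1\circ g$, that is,
\[
(\LL+W_1+c_1)a\equiv-W_0-c_0-(c_1+2c_2)Y,\qquad (\LL+W_1+c_1)\Gamma\equiv0 .
\]
Next, $A_2\circ a+c_2=-\Xi_2+A_2\circ(a+h_0)$ converges in $\SC^0$. Hence $A_2a\,\Gamma\equiv-c_2\Gamma$. From $a^2=2a\prec a+a\circ a$ and Lemma \ref{para}(iii) we get $A_2a^2\equiv2a\,(a\circ A_2)\equiv-2c_2a$. Altogether,
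\[
\mathcal R_0\equiv(\e^{-3/2}f_0-c_0)+(\e^{-1}f_1-c_1-2c_2)(Y+a),\qquad \mathcal R_1\equiv(\e^{-1}f_1-c_1-2c_2)\Gamma ,
\]
and \eqref{match} completes the proof.
\end{proof}

\section{Uniform estimates}

\subsection{Bound for $\e^{1/2}v$}

Let $D_\e=(0,T]\times B_{R_\e}$.

\begin{lemma}\label{small}
On $[0,T]\times\R^3$,
\begin{equation}\label{crude}
|v|\lesssim\e^{-1/2}\log^{2/3}(\w x/\e)+\w x^\theta .
\end{equation}
On $D_\e\cap\{t\ge\e^{7/4}\}$ we have $|\zeta|=\e^{1/2}|v|\lesssim\e^{1/27}$.
\end{lemma}

\begin{proof}
By Assumption \ref{A}(i), there are $c',C'>0$ with $F(s)/s^3\ge c'$ for $|s|\ge C'$. On $[0,T]\times B_2(x)$ put $\Lambda=2\e^{-1/2}(\sup|y|+C')$. Where $v>\Lambda$ we have $y+\zeta\ge\zeta/2\ge C'$, so $\HH v\le-c'v^3/8$. The same holds for $-v$. Lemma \ref{max} and \eqref{G1} give \eqref{crude}.

On $[0,T]\times B_{3R_\e}$ we now know that $|y|+|\zeta|\lesssim|\log\e|^{2/3}$. So $F$ and its derivatives are $\e^{-o(1)}$ at all relevant arguments, and
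\[
\LL\zeta=-\e^{-1}F(y+\zeta),\qquad |\HH\zeta|\le\e^{-1-o(1)}.
\]

\emph{Short times.} Let $|x_0|\le2R_\e$ and $t\le\e^{5/4}$. On $B_1(x_0)$, compare $\pm(\zeta-e^{t\Delta}\zeta(0))$ with $N(7t/\e+|x-x_0|^2)$, where $N=\e^{-o(1)}$. The maximum principle bounds this difference at $x_0$ by $\e^{1/4-o(1)}$. The regularity of $Y(0)$ gives
\[
|e^{t\Delta}\zeta(0)|\lesssim\e^{1/2}\big(R_\e^\theta+t^{-1/4}\e^{-o(1)}\big)\qquad\text{for }t\ge\e^{7/4}.
\]
Hence $|\zeta|\le\e^{1/16-o(1)}$ on $[\e^{7/4},\e^{5/4}]\times B_{2R_\e}$.

\emph{Later times.} Let $t\ge\e^{5/4}$, $|x|\le R_\e+2$ and $r=\e^{3/4}$. By \eqref{int} with radius $\e^{5/8}/2$, the oscillation of $\zeta$ on $Q_r(z)$ is at most $\e^{1/8-o(1)}$. Put $\bar\zeta=k_r*\zeta$. In the average $k_r*F(y+\zeta)(z)$ we may thus replace $\zeta$ by the number $\bar\zeta(z)$, with an error $\e^{1/8-o(1)}$. Then \eqref{G2} gives
\[
\LL\bar\zeta=-\e^{-1}\big(\bar F(\bar\zeta)+O(\e^{1/9})\big).
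\]
By Assumption \ref{A}(ii) and $|f_0|+|f_1|+|f_2|\lesssim\e^{1/2}$, we have $\HH\bar\zeta\le-\frac c{2\e}\bar\zeta^3$ wherever $\bar\zeta>C''\e^{1/27}$, for a large constant $C''$. The same holds for $-\bar\zeta$. Lemma \ref{max}, with $t_0=\e^{5/4}$ and $\varrho=1$, gives
\[
|\bar\zeta|\lesssim\e^{1/27}+\e^{1/16-o(1)}+\e^{1/2}.
\]
The oscillation bound transfers this to $\zeta$.
\end{proof}

\subsection{Bounds for the coefficients}

On $D_\e$ the remainder $E$ in \eqref{veq} is $\e^{-o(1)}$, and it is $\e^{1/27-o(1)}$ once $t\ge\e^{7/4}$. Put
\[
\hat A=A_3+E\,1_{D_\e\cap\{t\ge\e^{7/4}\}},\qquad J=Ev^3\,1_{\{t<\e^{7/4}\}} .
\]
Since $1/27>3\delta$, we have $\hat A\to\lambda_3$ in $\SC^0$ and $\e^{-3\delta}(\hat A-f_3)\to0$ in $\SC^{-7\delta/2}$.

Substituting $v=a+\Gamma w$ in \eqref{veq} gives, on $D_\e$,
\[
\HH w=b\cdot\nabla w+\sum_{k=0}^3U_kw^k-J/\Gamma ,\qquad b=2\nabla\Gamma/\Gamma,
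\]
where
\[
U_0=-\frac{\mathcal R_0+\hat Aa^3}\Gamma,\qquad U_1=-\frac{\mathcal R_1}\Gamma-3\hat Aa^2,\qquad U_2=-\Gamma(A_2+3\hat Aa),\qquad U_3=-\Gamma^2\hat A .
\]
By Proposition \ref{change}, $U_0,U_1,U_2$ converge in $\SC^{-1/2}$, while $b$ and $U_3$ converge in $\SC^0$.

We remove the rough part of the initial condition by writing $w=S+\phi$, with
\[
S(t)=e^{t\Delta}\frac{(\iota-1)Y(0)-a(0)}{\Gamma(0)},\qquad \phi(0)=\frac{u_{0,\e}}{\Gamma(0)} .
\]
The datum $S(0)$ converges in $\CC^{-1/2-\sigma}(\w x^{-\sigma})$ for all $\sigma>0$. By the heat kernel bound and \eqref{int},
\begin{equation}\label{S}
\|S\|^+_{z,r}\lesssim r^{-1/2-\sigma}\w x^\sigma\qquad\text{for }r\le1\wedge\tfrac12\sqrt t .
\end{equation}
The same bound holds for $S_\e-S_{\e'}$, with a constant tending to zero. On $D_\e$ we arrive at
\begin{equation}\label{phi}
\HH\phi=b\cdot\nabla\phi+\sum_{k=0}^3Z_k\phi^k-\gamma\phi^3 .
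\end{equation}
Here $\gamma=f_3\Gamma^2$ is bounded above and below by positive constants, and
\begin{gather*}
Z_0=b\cdot\nabla S+\sum_{k=0}^3U_kS^k-J/\Gamma,\qquad Z_1=U_1+2U_2S+3U_3S^2,\\
Z_2=U_2+3U_3S,\qquad Z_3=\Gamma^2(f_3-\hat A).
\end{gather*}
Define
\[
N_R(Z)=\sup r^{-\delta}\big(r\|b\|^0_{z,r}+r^2\|Z_0\|^-_{z,r}+r^2\|Z_1\|^-_{z,r}+r\|Z_2\|^-_{z,r}\big),
\]
where the supremum is over cylinders $Q_r(z)\subset(0,T]\times B_R$ with $r\le1\wedge\frac12\sqrt t$.

Apart from the term $J/\Gamma$, the estimates \eqref{prod}, \eqref{scale} and \eqref{S} give
\[
\|b\|^0_{z,r}\lesssim r^{-\sigma}\w x^\sigma,\qquad \|Z_k\|^-_{z,r}\lesssim r^{(k-3)/2-\sigma}\w x^\sigma\quad(k\le2).
\]
The term $J$ is bounded by $\e^{-3/2-o(1)}$ and vanishes on $Q_r(z)$ unless $r\le\e^{7/8}$. Its contribution to $N_R$ is therefore at most $\e^{7(2-\delta)/8-3/2-o(1)}$, which tends to zero. So there is $K=K(R)\ge1$, with $K=R^{o(1)}$, such that for $2\le R\le R_\e$ and on the same cylinders
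\begin{equation}\label{coef}
N_R(Z)\le K,\qquad \|Z_3\|^-_{z,r}\le K\e^{3\delta}r^{-4\delta}.
\end{equation}
By multilinearity, $N_R(Z_\e-Z_{\e'})\to0$ for fixed $R$.

Finally, \eqref{G1} shows that $S$ obeys \eqref{crude}, and hence so does $\phi$. In particular $|\phi|\lesssim\e^{-3/5}$ on $D_\e$.

\subsection{Bound for $\phi$}

Let $H=1+\sup_\e\sup_{B_R}|\phi_\e(0)|\lesssim R^\theta$.

\begin{proposition}\label{apriori}
There are $M\ge1$ and $c_*\le1/16$, independent of $\e$ and $R$, with the following property. Let $2\le R\le R_\e$ and
\[
\ell_*=c_*K^{-1/\delta},\qquad \ell(t)=\min\big\{\ell_*,\ \max\{1/H,\sqrt{t/8}\}\big\}.
\]
Then $\|\phi\|^+_{z,r}\le M/\ell(t)$ for $z\in(0,T]\times B_{R-1}$ and $r=\ell(t)\wedge\frac12\sqrt t$.
\end{proposition}

\begin{proof}
Call $(t,\ell)$ admissible if $\ell\le1/H$ or $t\ge8\ell^2$. For $\ell\le\ell_*$ we prove the statement
\begin{equation}\tag{$P_\ell$}
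\|\phi\|^+_{z,\,\ell\wedge\sqrt t/2}\le M/\ell\qquad\text{whenever }(t,\ell)\text{ is admissible and }|x|\le R-16\ell .
\end{equation}
This suffices, since $(t,\ell(t))$ is admissible. For fixed $\e$, the left side is bounded independently of $\ell$, by \eqref{int} applied to $v$ and $S$. So $(P_\ell)$ holds for very small $\ell$, and it remains to show that $(P_{\ell/2})$ implies $(P_\ell)$. Implicit constants below do not depend on $M$.

Fix $z$ as in $(P_\ell)$, and put $t_0=(t-4\ell^2)\vee0$. Then $(t'',\ell/2)$ is admissible for all $t''\ge t_0$. Let $t'\in(t_0,t]$, $|x'-x|\le6\ell$ and $r'=\frac12\sqrt{t'-t_0}\le\ell$. By $(P_{\ell/2})$ and the covering property, $\|\phi\|^+_{z',r'}\lesssim M/\ell$.

Let $f=b\cdot\nabla\phi+\sum_{k=0}^3Z_k\phi^k$. By \eqref{prod} and $|\phi|\lesssim\e^{-3/5}$,
\[
\|\phi^3\|^+_{z',r'}\lesssim\|\phi\|_\infty^{5\delta}(M/\ell)^{3-5\delta}\lesssim\e^{-3\delta}(M/\ell)^{3-5\delta}.
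\]
Thus \eqref{coef} gives
\[
r'^2\|f\|^-_{z',r'}\lesssim K\Big(r'^\delta\frac M\ell+r'^{1+\delta}\frac{M^2}{\ell^2}+r'^{2-4\delta}\frac{M^3}{\ell^{3-5\delta}}\Big)\lesssim\frac{KM^3}\ell\,r'^\delta .
\]
Let $\chi$ be a spatial cutoff at scale $\ell$, equal to one on $B_{4\ell}(x)$ and supported in $B_{5\ell}(x)$. Lemma \ref{duh} provides a solution of $\HH q=\chi f$ with $q(t_0)=0$ and
\[
\|q\|^+_{z',r'}\le CKM^3\ell^\delta/\ell\le1/\ell ,
\]
provided $CM^3c_*^\delta\le1$. We normalise $\|\cdot\|^+$ so that it dominates the supremum norm.

On $B_{4\ell}(x)$ the function $\psi=\phi-q$ is a classical solution of $\HH\psi=-\gamma\phi^3$. Where $\psi>2/\ell$ we have $\phi\ge\psi/2$, and symmetrically for $-\psi$. By Lemma \ref{max}, on $B_{2\ell}(x)$,
\[
|\psi(t')|\lesssim\frac1\ell+\min\Big\{\sup_{B_{4\ell}(x)}|\phi(t_0)|,\ (t'-t_0)^{-1/2}\Big\}.
\]
Let $r=\frac12\sqrt{t-t_0}=\ell\wedge\frac12\sqrt t$. If $t_0=0$, admissibility forces $H\le1/\ell$. If $t_0>0$, then $t'-t_0\ge\ell^2$ on $Q_{3r/2}(z)$. In both cases $|\psi|+|\phi|\lesssim1/\ell$ on $Q_{3r/2}(z)$. Now \eqref{int} gives $\|\psi\|^+_{z,r}\lesssim1/\ell$, and so $\|\phi\|^+_{z,r}\le C_*/\ell$ with $C_*$ independent of $M$. Choose first $M=C_*\vee1$, and then $c_*$.
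\end{proof}

\subsection{Bound for the difference of two solutions}

\begin{proposition}\label{cauchy}
The sequence $\phi_\e$ is Cauchy, locally uniformly on $[0,T]\times\R^3$.
\end{proposition}

\begin{proof}
Fix a large $R$. Primes refer to $\e'$, and $o(1)$ denotes a quantity that tends to zero as $\e,\e'\to0$ with $R$ fixed. By \eqref{phi},
\[
\HH(\phi-\phi')=b\cdot\nabla(\phi-\phi')+V(\phi-\phi')+g,
\]
where
\begin{align*}
V&=Z_1+Z_2(\phi+\phi')-\gamma(\phi^2+\phi\phi'+\phi'^2),\\
g&=(b-b')\cdot\nabla\phi'+\sum_{k\le2}(Z_k-Z_k')\phi'^k+Z_3\phi^3-Z_3'\phi'^3-(\gamma-\gamma')\phi'^3 .
\end{align*}
Let $|x|\le R-1$, $\ell\le\ell(t)$ and $r\le\ell\wedge\frac12\sqrt t$. Proposition \ref{apriori}, \eqref{coef} and $K\le\ell^{-\delta}$ give
\[
r\|b\|^0_{z,r}+r^2\|V\|^-_{z,r}\lesssim(r/\ell)^\delta,\qquad r^2\|g\|^-_{z,r}\le o(1)\,r^\delta .
\]

Let $\chi$ equal one on $B_{R-3}$ and be supported in $B_{R-2}$, with derivatives bounded uniformly in $R$. Put $d=\chi e^{-\w x}(\phi-\phi')$ and $\pi=\nabla\w x$. The exponential weight replaces $b$ by $b+2\pi$ and $V$ by $V+b\cdot\pi+|\pi|^2+\operatorname{div}\pi$, which satisfy the same bounds. The terms in which a derivative falls on $\chi$ live where $e^{-\w x}\lesssim e^{-R}$. Therefore, for all $x\in\R^3$,
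\[
r^2\|\HH d\|^-_{z,r}\lesssim(r/\ell)^\delta\|d\|^+_{z,r}+\beta r^\delta,\qquad \beta=Ke^{-R}/\ell(0)+o(1).
\]

Set $t_0=0$ and $t_{n+1}=(t_n+\tau\ell(t_n)^2)\wedge T$. Let $X_n$ be the supremum of $\|d\|^+_{z,r}$ over $t\in(t_n,t_{n+1}]$ and $x\in\R^3$, with $r=\frac12\sqrt{t-t_n}$. It is finite by Proposition \ref{apriori}. We apply Lemma \ref{duh}, using the last display with $\ell=\ell(t_n)$, and obtain
\[
X_n\lesssim\|d(t_n)\|_\infty+\tau^{\delta/2}X_n+\beta .
\]
For a small $\tau$, independent of $R$ and $\e$, this gives $X_n\le C(\|d(t_n)\|_\infty+\beta)$.

It takes $O(1)$ steps to reach time $8/H^2$ while $\ell(t)=1/H$. While $\ell(t)=\sqrt{t/8}$, the times grow geometrically, which takes $O(1+\log H)$ steps. There are $O(1+\ell_*^{-2})$ steps with $\ell(t)=\ell_*$. The total number of steps is thus $R^{o(1)}$ as $R\to\infty$. Since $\|d(0)\|_\infty\to0$ and $K/\ell(0)$ is polynomial in $R$, for large $R$ we get
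\[
\limsup_{\e,\e'\to0}\ \sup_{[0,T]\times B_{R-3}}e^{-\w x}|\phi_\e-\phi_{\e'}|\le e^{-R/2}.
\]
Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume $\kappa<1$. In the decomposition
\[
u_\e=Y+a+\Gamma S+\Gamma\phi ,
\]
the first three terms converge in $C_T\CC^{-\kappa}(\w x^{-\theta'})$ by Theorem \ref{stoch}, Proposition \ref{change} and the product estimate on $\R^3$.

For $|x|\le R_\e/2$, Proposition \ref{apriori} with $R=|x|+2$ gives $|\phi|\lesssim H+1/\ell_*\lesssim\w x^\theta$. For $|x|\ge R_\e/2$ we have $\e^{-1/2}\lesssim\w x^{2\theta}$, and the bound \eqref{crude} for $\phi$ gives $|\phi|\lesssim\w x^{2\theta}\log\w x$. With Proposition \ref{cauchy}, this shows that $\Gamma\phi$ converges in $L^\infty(\w x^{-\theta'})$, uniformly on $[0,T]$. So $u_\e$ converges along the fixed sequence, for the fixed realisation.

Now take any two sequences $\e_n,\e_n'\to0$. By the Borel--Cantelli lemma, along a subsequence of the indices $n$ the alternating sequence $\e_1,\e_1',\e_2,\dots$ almost surely satisfies the convention of Section 3, after finitely many terms are dropped. Hence $u_{\e_n}-u_{\e'_n}\to0$ almost surely along this subsequence. This proves that $u_\e$ is Cauchy in probability.

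The two sequences may come from two different models with the same $\lambda$, $\xi$, $\iota$ and $u_0$, because the limits in \eqref{Ydot} and \eqref{match} are the same for both. So the limit does not depend on the model, and it equals the limit of \eqref{cubic}.

Finally, let one of the models be \eqref{cubic} with mollified noise periodised in space, the period tending to infinity. Its fields are still stationary and \eqref{G1} still holds. Lemma \ref{avg}, \eqref{G2} and the second half of Lemma \ref{small} are not needed for it, since $A_3=\lambda_3$ and $E=0$. The only other change is that \eqref{Ydot} holds with the extra weight $\w x^{-2}$. This does not affect Theorem \ref{stoch}, whose proof is linear in $\dot Y$ and evaluates $\Delta_j\dot U$ only at fixed points $z$. The limit is therefore again the same.
\end{proof}

\appendix
\section{The assumptions of [ZZ23]}

We follow the numbering of the arXiv version. Its Assumption 1 includes the following conditions.
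\begin{itemize}
\item $F_\e\in C^9$, with derivatives bounded by $Ce^{c|s|}$.
\item $F_\e(s)=C_{0,\e}s^m+G_\e(s)$, with $m$ odd, $C_{0,\e}>0$ and $|G_\e^{(m_1)}|\le C_1$ for some $4\le m_1\le m$.
\item $\lambda_\e\to\lambda$ and $\lambda_3>0$.
\item $u_{0,\e}$ is independent of the noise and converges in law in $\CC^{1/2+\alpha}(\rho^{(3+6\alpha)/(2m)})$, where $\rho=\w x^{-\nu}$ and $0<\alpha<3/(10m)$.
\item A coercivity condition, numbered (1.7) there. Put $g_l=\E G^{(l)}(y)/l!$ for $l<m_1$, $g_l=0$ otherwise, and $a_l=\binom mlC_0\E y^{m-l}+g_l$. At the point $(|s|^{m-3},1)$ the condition says that, for some $\delta_0>0$,
\begin{equation}\label{ZZ}
\sum_{\substack{4\le l<m_1\\ l\text{ even}}}|g_l||s|^{l-3}+\sum_{\substack{4\le l<m_1\\ l\text{ odd}}}|a_l\wedge0||s|^{l-3}+\frac{C_1}{m_1!}|s|^{m_1-3}\le\frac{(C_0-\delta_0)|s|^{m-3}+\lambda_3-\delta_0}2 .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor}]
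We check Assumption \ref{A}. Taking the $m$-th finite difference of $F$ on $\{0,\dots,m\}$ shows that $C_{0,\e}$ is bounded. Hence $G_\e$ is bounded on $[0,m]$, and so are the coefficients of its Taylor polynomial of degree $m_1-1$ at $0$. Letting $s\to\infty$ in \eqref{ZZ} gives $C_0\ge\delta_0$, and $C_0\ge\delta_0+2C_1/m!$ if $m_1=m$. In either case $F'(s)\ge cs^{m-1}-C$, which implies (i).

Taylor's formula gives
\[
\bar F(s)-f_0-f_1s-f_2s^2=f_3s^3+\sum_{l=4}^{m-1}a_ls^l+C_0s^m+\vartheta(s),\qquad |\vartheta(s)|\le\frac{C_1}{m_1!}|s|^{m_1}.
\]
Here $a_l=g_l$ for even $l$, and $a_l\ge0$ for odd $l\ge m_1$. By \eqref{ZZ}, the quotient in (ii) is at least $f_3-\lambda_3/2$, which exceeds $\lambda_3/4$ for small $\e$.

Take $\theta=\nu/2$. Since $m\ge5$, we have $\nu(3+6\alpha)/(2m)<\theta$. So $u_{0,\e}$ converges in law in the separable space of continuous functions that are $o(\w x^\theta)$. By Skorokhod's theorem we may realise the initial data so that (iv) holds, independently of $\xi$. This does not change the law of $u_\e$. Apply Theorem \ref{thm} with $\theta'=\nu(3/2+\gamma_1)>2\theta$.
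\end{proof}

We now justify Remark \ref{rem} i). Suppose that the printed constant $\lambda_{0,\e}-\frac13\lambda_{2,\e}[T_2,T_0]$ tends to $\lambda_0'$. By \eqref{consts}, $[T_2,T_0]$ is bounded. Along a subsequence on which it tends to $D$, Theorem \ref{thm} gives the limit with parameter $\lambda_0=\lambda_0'+\lambda_2D/3$.

Different values of $\lambda_0$ give different laws. Indeed, the corresponding solutions of \eqref{cubic} are ordered by the maximum principle, so limits with the same law would coincide almost surely. The two equations \eqref{phi} then have the same $a$, $\Gamma$ and $S$, and differ only by the term $(\lambda_0-\lambda_0')/\Gamma$ in $Z_0$. By Proposition \ref{apriori} and interpolation, the difference of their solutions would tend to zero in $\CC^{s}_{\rm loc}(\{t>0\})$ for every $s<4/3$. Passing to the limit in the difference of the equations would give $\lambda_0=\lambda_0'$.

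The extra term need not vanish. With $H_n$ the Hermite polynomials of variance $\E y^2$, take $F=f_0+f_1H_1+\e^{1/2}H_2+H_3+H_5$, with $f_0,f_1$ tuned so that the printed constants converge. This satisfies the assumptions of [ZZ23] with $m=5$, $m_1=4$ and $\lambda_2=1$. For $\Sigma\ge0$, as there, $[T_2,T_0]=60\,\e\int PC_\e^3$ has a positive limit by scaling.

\section{Well-posedness for fixed $\e$}

For fixed $\e$, the field $y$ is smooth and almost surely grows at most logarithmically. Since $F'$ is bounded below, the Dirichlet problems for $v$ on the balls $B_n$, with cut-off initial data, have global classical solutions. The proof of \eqref{crude} is local, so it bounds them on compact sets uniformly in $n$. By classical interior estimates, a subsequence converges to a solution on $\R^3$, continuous up to $t=0$.

The same proof shows that every classical solution grows at most polynomially. The difference of two solutions solves a linear heat equation whose potential is bounded below, so it vanishes by the maximum principle.

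\end{document}
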